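\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{mathrsfs}
\newcommand{\scri}{\mathscr{I}^+}
\newcommand{\pa}{\partial}
\newcommand{\bpa}{\bar\partial}
\newcommand{\M}{\mathcal{M}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{df}{Definition}
\newtheorem{con}{Criterion for Non-Coalescence}
\renewcommand{\thecon}{}

\begin{document}

\title{Counting the Final Black Holes from the Upper End of Future Null Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tomizawa and Siino proposed a sufficient condition, stated at future null infinity, for two black holes never to coalesce. For spacetimes which break up into finitely many black holes with distinct velocities, we give a necessary and sufficient condition and an exact count. We construct BMS covariant determinants $\Delta_k$ from the final Bondi mass aspect and prove that $\Delta_k\not\equiv0$ if and only if at least $k$ black holes remain. Any open set of generators suffices, and it also yields every mass and velocity. The proof uses curvature bounds and needs no expansion of the metric at timelike infinity. Using the logarithmic soft graviton theorem, we then show that an initially bound system has a $1/u$ tail in its shear exactly when more than one body remains, and that its radiation field alone determines how many remain. Majumdar--Papapetrou solutions show that no criterion of finite order can also count black holes which share a velocity.
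\end{abstract}

\maketitle

\section{Introduction}

A basic question about an isolated gravitating system is how many black holes it leaves behind. For stationary end states the answer is very restricted. Each component of the horizon is a sphere \cite{Hawking,CW}, and in the regular analytic vacuum case there is only one \cite{HLZ}. A single subextremal Kerr black hole is moreover stable \cite{Kerr}. A general end state need not be stationary, however. The final state conjecture predicts finitely many Kerr black holes which move apart (see \cite{AK}). One would like to read off their number at future null infinity $\scri$.

Tomizawa and Siino \cite{TS,TS2} raised this problem. Guided by the Poincar\'e--Hopf theorem, they argued that the upper end of $\scri$ pinches when two black holes stay apart, and that slow decay of the Weyl component $\Psi_4$ signals this. Their condition is only sufficient and gives no count. We shall see that it also fails to hold for black holes which recede with nonzero relative velocity.

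Later work has mostly treated the direct problem, in which the final bodies are given. Comp\`ere, Gralla and Wei \cite{CGW} expressed the late-time fields on $\scri$ through the final bodies, assuming a Beig--Schmidt expansion of the metric at timelike infinity (see also \cite{BC}). The $1/u$ tail of the shear is given by the classical logarithmic soft graviton theorem \cite{LS,SSS,SS,BC}, and the final state is known to drop out of this tail when only one massive body remains \cite{SS}. On the inverse side, the mass and recoil of a remnant which is assumed to be single can be obtained at $\scri$ \cite{ADK}. Also, Carney \textit{et al.} \cite{Carney} used the linear independence of the leading soft factors of different velocities, which is a uniqueness statement for that problem.

In this article we solve the inverse problem explicitly. Theorem~1 derives the known form of the final mass aspect from scale-invariant bounds instead of an expansion. Theorem~2, the main result, counts the final bodies by local differential expressions and reconstructs them. Theorem~3 proves the converse of the cancellation noted in \cite{SS}, for any number of bodies and any speeds. Theorem~4 shows that for an initially bound system $\Psi_4$ alone determines the number, masses and velocities of the final bodies. These results concern spacetimes with the late-time behavior specified in Sec.~\ref{sec:prep}, which we do not derive from initial data.

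Section~\ref{sec:prep} contains the definitions and the two results which we quote. The theorems are proved in Sec.~\ref{sec:method}, which ends with the criterion for non-coalescence. Section~\ref{sec:app} gives examples, including two which show the limits of any such method.

We use $G=c=1$ and signature $(-+++)$. Greek indices are spacetime indices, $a,b,\dots$ are spatial, $A,B$ refer to the sphere, and $i,j$ label bodies. A dot between vectors is the Minkowski product.

\section{\label{sec:prep}Preparation}

We first say what it means for a spacetime to break up into $N$ bodies. For coordinates $x^\mu=(t,\mathbf x)$ put $r=|\mathbf x|$, $\mathbf n=\mathbf x/r$, $u=t-r$ and $l=(1,\mathbf n)$. Let $\mathbf v_1,\dots,\mathbf v_N$, $N\ge1$, be distinct velocities with $|\mathbf v_i|<1$, and let $U_i$ be the unit four-velocities. We call the lines $\mathbf x=\mathbf v_it$ the \textit{rays} and put $d=\min_i|\mathbf x-\mathbf v_it|$.

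\begin{df}
A spacetime which is asymptotically flat at $\scri$ disperses into $N$ bodies if it has a chart $\mathcal D=\{u>u_0,\ d>R(t)\}$, with $u_0>0$ and $R(t)=o(t)$, in which the following hold.
\begin{enumerate}
\item For each $\delta>0$, uniformly in $\{u\ge\delta t,\ d\ge\delta t\}$, we have $g_{\mu\nu}-\eta_{\mu\nu}=o(1)$, $\pa_\lambda g_{\mu\nu}=o(t^{-1})$ and $\nabla^\mu C_{\mu\nu\rho\sigma}=o(t^{-4})$ as $t\to\infty$.
\item There are a constant $K$ and a function $\varepsilon(u)$, tending to zero as $u\to\infty$, such that
\begin{equation}
|C_{\mu\nu\rho\sigma}|\le\frac{K}{d^3}+\frac{\varepsilon(u)}{t\,u^2}.\label{bound}
\end{equation}
\item Where $r/u$ is large, $(u,r,\mathbf n)$ are Bondi coordinates, and $-\frac12r^3C_{0a0b}n^an^b$ converges uniformly to a function $\M(\mathbf n)$ as $\min(u,r/u)\to\infty$.
\end{enumerate}
\end{df}

The last requirement in condition 1 is automatic in vacuum. Condition 2 allows Coulomb fields and radiation with $\Psi_4^0=o(u^{-2})$. Condition 3 is continuity at the upper end of $\scri$. Taking $r\to\infty$ first, we see that
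\begin{equation}
\M=-\lim_{u\to\infty}\operatorname{Re}\Psi_2^0
\end{equation}
is the final mass aspect. Nothing is assumed inside the tubes $d\le R(t)$. A ``body'' may therefore be a cluster which expands at any sublinear rate. Its mass $m_i$ is defined in Theorem~1.

By Birkhoff's theorem, a static spherical star and a black hole can have the same neighborhood of $\scri$. So the nature of the bodies has to be an assumption.

\begin{df}
The final bodies are black holes if every $m_i$ is positive and the slices $t={\rm const}$ extend across the tubes so that, for all large $t$, the black hole region lies inside the tubes and meets each of them. The final state is simple if, in addition, the horizon section in each tube is one sphere.
\end{df}

Late sections $\Sigma$ of the event horizon then have at least $N$ components. In the simple case they have exactly $N$, and their Euler number is $\chi(\Sigma)=2N$.

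Next we fix notation on the sphere of generators. Let $z$ be a stereographic coordinate, $\pa=\pa/\pa z$, and
\begin{align}
q&=(1+z\bar z)\,l\nonumber\\
&=\bigl(1+z\bar z,\ z+\bar z,\ -i(z-\bar z),\ 1-z\bar z\bigr).
\end{align}
We define
\begin{equation}
L_i=-U_i\cdot q>0,\qquad P_{ij}=L_j\pa L_i-L_i\pa L_j .
\end{equation}
Direct substitution gives
\begin{equation}
\pa^2L_i=0,\qquad L_i\,\pa\bpa L_i-|\pa L_i|^2=1.\label{Lid}
\end{equation}
For motion along the third axis with rapidities $\beta_i$,
\begin{equation}
L_i=e^{-\beta_i}+e^{\beta_i}z\bar z,\quad P_{ij}=2\bar z\sinh(\beta_i-\beta_j).\label{axis}
\end{equation}
A Lorentz transformation acts by a M\"obius map $z\mapsto z'$, with $L_i'=|dz'/dz|L_i$.

Finally we quote two results, which are used only for Theorems~3 and 4. Write the angular part of the Bondi metric as $r^2\gamma_{AB}+rc_{AB}+\cdots$, with $\gamma_{AB}$ the unit sphere. The field $\Psi_4^0$ is equivalent to $\pa_u^2c_{AB}$. We take the news $\dot c_{AB}=\pa_uc_{AB}$ to vanish at both ends of $\scri$ and to be integrable, together with two angular derivatives.

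The first result is the Bondi--Sachs balance law \cite{Bondi}. If the spacetime is vacuum near $\scri$, and $\M_-$ is the mass aspect at $u=-\infty$, then
\begin{equation}
\M-\M_-=\int\Bigl(\frac14D^AD^B\dot c_{AB}-\frac18\dot c_{AB}\dot c^{AB}\Bigr)du.\label{balance}
\end{equation}

The second is the logarithmic soft graviton theorem \cite{SSS,SS}, also derived in \cite{BC} from the asymptotic Einstein equations. It concerns the scattering of isolated neutral bodies with distinct velocities. We take the case without incoming radiation; the outgoing radiation is unrestricted. The theorem states that, as $u\to\infty$,
\begin{equation}
\tfrac18(1+z\bar z)^2\bigl[c_{zz}(u)-c_{zz}(\infty)\bigr]=\frac{T-T_{\rm in}}{u}+o(u^{-1}),\label{soft}
\end{equation}
where
\begin{align}
T&=\sum_{i<j}m_im_j\,\kappa_{ij}\frac{P_{ij}^2}{L_iL_j},\label{T}\\
\kappa_{ij}&=1-\frac{\gamma_{ij}(2\gamma_{ij}^2-3)}{2(\gamma_{ij}^2-1)^{3/2}},\qquad\gamma_{ij}=-U_i\cdot U_j .
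\end{align}
The term $T_{\rm in}$ is the sum (\ref{T}) for the incoming bodies, with $\kappa_{ij}$ replaced by $1$. This is Eq.~(1.11) of \cite{SS}, contracted with $\pa q_\mu\pa q_\nu$ and with the terms $(i,j)$ and $(j,i)$ combined.

We call the system \textit{initially bound} if it comes in as one object of mass $M$ and four-velocity $U_0$, in the sense that
\begin{equation}
\M_-=M(-U_0\cdot l)^{-3},\qquad T_{\rm in}=0.
\end{equation}

\section{\label{sec:method}Analytic method}

\subsection{Weyl Curvature at Late Times}

We view the spacetime on larger and larger scales. The limit of the curvature will be a linear field on the flat cone $\mathcal C=\{t>r\}$, and we begin by classifying such fields.

Let $W_{\mu\nu\rho\sigma}$ have the algebraic symmetries of a Weyl tensor. In an inertial frame $(\tau,\mathbf y)$ it is described by the symmetric trace-free tensor $Q=E+iB$, where $E_{ab}=W_{0a0b}$ and $B$ is the magnetic part. With a suitable sign convention for $B$, the equation $\pa^\mu W_{\mu\nu\rho\sigma}=0$ reads
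\begin{equation}
\pa_aQ_{ab}=0,\qquad\pa_\tau Q=-i\curl Q,\label{maxwell}
\end{equation}
where the curl acts on the first index. Put $\varrho=|\mathbf y|$. For $\zeta\in\mathbb C$, the \textit{Coulomb field} $W[U,\zeta]$ is the solution with $Q_{ab}=-\zeta\,\pa_a\pa_b\varrho^{-1}$ in the rest frame of $U$.

\begin{lem}
Suppose that $|W|\le Kd^{-3}$ in $\mathcal C$, and that $\pa^\mu W_{\mu\nu\rho\sigma}=0$ as a distribution away from the rays. Then $W=\sum_iW[U_i,\zeta_i]$ for some constants $\zeta_i$.
\end{lem}

\pf \textit{Step 1: expansion near a ray.} Work in the rest frame of one ray, on a compact interval of $\tau>0$ and in a small ball $\varrho<\varrho_0$. For a test function $f(\tau)$ on this interval put $Q_f=\int fQ\,d\tau$. By (\ref{maxwell}), for $\varrho>0$,
\begin{equation}
\curl Q_f=-iQ_{f'},\qquad\nabla^2Q_f=Q_{f''}.\label{Qf}
\end{equation}
Iterating the second equation shows that $Q_f$ is smooth there. Consider
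\[
v(\mathbf y)=-\frac1{4\pi}\int_{|\mathbf y'|<\varrho_0}\!\Bigl(\frac1{|\mathbf y-\mathbf y'|}-\frac1{\varrho}\Bigr)Q_{f''}(\mathbf y')\,d^3y' .
\]
The bracket is $O(|\mathbf y'|/\varrho^2)$ for $|\mathbf y'|<\varrho/2$ and $O(1/\varrho)$ for $|\mathbf y'|>2\varrho$. The shell in between contributes $O(1/\varrho)$ to $v$. Hence the integral converges, and $v=O(\varrho^{-1}|\ln\varrho|)$.

The difference $Q_f-v$ is harmonic in the punctured ball and is $O(\varrho^{-3})$. Expanding it in solid harmonics, we get
\begin{equation}
Q_f=H_3+H_2+O\bigl(\|f\|_{C^2}\,\varrho^{-1}|\ln\varrho|\bigr),\label{expand}
\end{equation}
where $H_p$ is symmetric, trace-free and homogeneous of degree $-p$.

\textit{Step 2: the singular terms.} A symmetric, trace-free and curl-free tensor on $\mathbb R^3\setminus\{0\}$ is the Hessian of a harmonic function, because this set is simply connected. In the solid harmonic expansion of such a Hessian there is no term of degree $-2$, and the term of degree $-3$ is a multiple of $\pa_a\pa_b\varrho^{-1}$.

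As $\lambda\to0$, $\lambda^3Q_f(\lambda\mathbf y)$ tends to $H_3$, and its curl $-i\lambda^4Q_{f'}(\lambda\mathbf y)$ tends to zero. Thus $H_3=-\zeta(f)\,\pa_a\pa_b\varrho^{-1}$. The vector field $Q_{f,ab}y^b$ is divergence-free, and its flux through a small sphere is $-8\pi\zeta(f)$. Since $Q_f$ is symmetric, the curl of this vector field is $-iQ_{f',ab}y^b$. A curl has no flux through a sphere, so $\zeta(f')=0$ for all $f$. Therefore $\zeta(f)=\zeta_i\int f\,d\tau$, with $\zeta_i$ constant along the ray.

Subtract $\sum_iW[U_i,\zeta_i]$ from $W$. The remainder $W'$ satisfies the hypotheses of the lemma, and has $H_3=0$ at every ray for every $f$. For $W'$ we thus have $Q_{f'}=O(\varrho^{-2})$. The same scaling argument, applied to $\lambda^2Q_f(\lambda\mathbf y)$, gives $\curl H_2=0$. Hence $H_2=0$.

\textit{Step 3: removal of the rays.} For almost every $\mathbf y$, (\ref{expand}) holds for a countable $C^2$-dense set of $f$, and so for all $f$. For a spacetime test function $\phi$ we may then take $f=\phi(\cdot,\mathbf y)$, which gives
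\[
\int\phi\,W'd\tau=O(\varrho^{-1}|\ln\varrho|).
\]
Multiply $W'$ near each ray by a smooth cutoff $\theta(\varrho/\delta)$, equal to $0$ for $\varrho<\delta$ and to $1$ for $\varrho>2\delta$. By this estimate the product converges as a distribution when $\delta\to0$. Its divergence, paired with $\phi$, is $O(\delta|\ln\delta|)$. So $W'$ extends to a solution in all of $\mathcal C$, and its components obey the wave equation.

\textit{Step 4: the remainder vanishes.} Let $\psi$ be a mollification of one component. It is a smooth wave in a cone slightly to the future of $\mathcal C$. Take a point $(t_1,\mathbf x_1)$ of that cone and put $r_1=|\mathbf x-\mathbf x_1|$. For $t-r_1>t_1$, the spherical mean $\bar\psi$ about $\mathbf x_1$ has the form
\[
r_1\bar\psi=G(t+r_1)-G(t-r_1).
\]
Let $r_1\to\infty$ at fixed $t-r_1$. The rays are timelike, so $d$ grows like $r_1$ and the left side tends to zero. Hence $G$ is constant, and $\psi(t,\mathbf x_1)=2G'(t)=0$ for $t>t_1$. The point and the mollifier were arbitrary, so $W'=0$.\epf

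\begin{theo}
Let a spacetime disperse into $N$ bodies. Every sequence $s\to\infty$ has a subsequence along which $s^3C_{\mu\nu\rho\sigma}(sx)$ converges weakly, away from the rays, to a sum $\sum_iW[U_i,\zeta_i]$. The masses $m_i=\operatorname{Re}\zeta_i$ do not depend on the sequence, and
\begin{equation}
F\equiv\frac{\M}{(1+z\bar z)^3}=\sum_{i=1}^N\frac{m_i}{L_i^3}.\label{F}
\end{equation}
\end{theo}

\pf Since $R=o(t)$, the fields $W_s(x)=s^3C(sx)$ are defined, for large $s$, on any compact subset of $\mathcal C$ which avoids the rays. By (\ref{bound}),
\[
|W_s|\le Kd^{-3}+\varepsilon(su)\,t^{-1}u^{-2}.
\]
A diagonal subsequence therefore converges weak-$*$ in $L^\infty$ on each such set, and the limit obeys $|W|\le Kd^{-3}$.

By condition 1, $g_s(x)=g(sx)$ tends to $\eta$ in $C^1$ on these sets. So $W$ has the Weyl symmetries with respect to $\eta$. Moreover
\[
\pa_\lambda\bigl(g_s^{\lambda\mu}W_{s\,\mu\nu\rho\sigma}\bigr)=O(|\pa g_s||W_s|)+o(1)\to0 .
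\]
Thus Lemma~1 applies to $W$.

It remains to find the value of $W$ at $\scri$. In flat space, $\frac12W_{0a0b}n^an^b$ is $\operatorname{Re}\Psi_2$ in a tetrad with real legs $l$ and $\frac12(1,-\mathbf n)$. The field $W[U,\zeta]$ is of type D, and $\operatorname{Re}\Psi_2=-\operatorname{Re}\zeta/\varrho^3$ in its principal tetrad, where $\varrho^2=x\cdot x+(U\cdot x)^2$. As $r/u\to\infty$ we have $\varrho/r\to-U\cdot l$, and the outgoing principal direction tends to $l$. Changes of tetrad which fix a repeated principal direction leave $\Psi_2$ unchanged. Hence
\[
-\tfrac12r^3W_{0a0b}n^an^b\to\sum_im_i(-U_i\cdot l)^{-3}.
\]
On the other hand, $r/u$ is scale invariant, so condition 3 passes to $W$ and shows that this limit is $\M$. This proves (\ref{F}).

The functions $L_i^{-3}$ are linearly independent by Theorem~2(a) with $k=1$, whose proof does not use the present theorem. So $\M$ fixes the $m_i$.\epf

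\subsection{Determinants and Their Indices}

We now invert (\ref{F}). For a function $F(z,\bar z)$ define
\begin{equation}
s_n=\frac{2(-1)^n}{(n+2)!}\,\pa^nF,\qquad\Delta_k=\det\,(s_{a+b})_{a,b=0}^{k-1},
\end{equation}
and $\Delta_0=1$. For example,
\begin{equation}
\Delta_1=F,\qquad36\Delta_2=3F\pa^2F-4(\pa F)^2 .
\end{equation}
The \textit{index} of an isolated zero of $\Delta_k$ is minus its winding number. Recovering a sum of powers from a Hankel matrix is Prony's classical method \cite{Prony}. It applies here because the $s_n$ turn out to be such sums. We allow masses of either sign, as needed for Theorem~4.

\begin{theo}
Let $F=\sum_{i=1}^Nm_iL_i^{-3}$, with distinct $U_i$ and real $m_i\ne0$.

(a) On any nonempty open set of generators, $\Delta_k$ vanishes identically if and only if $k>N$.

(b) The zeros of $\Delta_k$ and their indices do not depend on the Bondi frame. The zeros of $\Delta_N$ are the null directions in the planes spanned by the pairs $U_i,U_j$, and
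\begin{equation}
\sum{\rm index}(\Delta_N)=2N(N-1).\label{index}
\end{equation}

(c) Given $N$, the derivatives of $F$ up to order $2N$ at any one generator with $\Delta_N\ne0$ determine all $m_i$ and $U_i$ by algebraic operations.
\end{theo}

\pf Put $A_i=m_iL_i^{-3}$ and $w_i=\pa L_i/L_i$. From (\ref{Lid}),
\begin{equation}
\pa A_i=-3A_iw_i,\quad\pa w_i=-w_i^2,\quad\bpa w_i=L_i^{-2}.\label{flow}
\end{equation}
Induction gives $s_n=\sum_iA_iw_i^n$. The Cauchy--Binet and Vandermonde formulas then yield
\begin{equation}
\Delta_k=\sum_{|S|=k}\ \prod_{i\in S}A_i\prod_{\substack{i<j\\ i,j\in S}}(w_i-w_j)^2,\label{CB}
\end{equation}
where $S$ runs over subsets of $\{1,\dots,N\}$. Thus $\Delta_k=0$ for $k>N$. Since $w_i-w_j=P_{ij}/(L_iL_j)$, we also have
\begin{equation}
\Delta_N=\prod_i\frac{m_i}{L_i^{2N+1}}\prod_{i<j}P_{ij}^2 .\label{DN}
\end{equation}

We prove (b) first. Supertranslations do not affect $F$. Under a M\"obius map, all $w_i$ are shifted by the same amount and multiplied by $dz/dz'$. So (\ref{CB}) gives
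\begin{equation}
\Delta_k'=\Bigl|\frac{dz}{dz'}\Bigr|^{3k}\Bigl(\frac{dz}{dz'}\Bigr)^{k(k-1)}\Delta_k,\label{cov}
\end{equation}
which proves the invariance. For a given pair, choose a frame in which (\ref{axis}) holds. Then $P_{ij}$ has a zero of winding number $-1$ at $z=0$, and the chart $1/z$ shows the same at $z=\infty$. These are the two null directions in the plane of $U_i$ and $U_j$, and there are no other zeros. By (\ref{DN}), each pair contributes $4$ to the sum of indices. This gives (\ref{index}).

For (a), suppose that $\Delta_k\equiv0$ on an open set for some $k\le N$, and take the least such $k$. Shrink the set so that $\Delta_{k-1}\neq0$ and the $w_i$ are distinct. For a polynomial $h(w)$ write $\langle h\rangle=\sum_iA_ih(w_i)$. The kernel of the Hankel matrix gives a monic polynomial $p$ of degree $k-1$, with coefficients smooth in $(z,\bar z)$, such that
\begin{equation}
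\langle pw^a\rangle=0\qquad(0\le a\le k-1+n)\label{orth}
\end{equation}
holds for $n=0$.

Assume (\ref{orth}) for some $n\ge0$. Then $\langle p^2w^n\rangle=0$. Differentiating this with (\ref{flow}) gives
\[
2\langle p\,w^n\pa p\rangle=\bigl\langle p\,[(n+3)w^{n+1}p+2w^{n+2}p_w]\bigr\rangle,
\]
where $\pa$ acts on the coefficients of $p$, and $p_w=dp/dw$. The left side vanishes by (\ref{orth}), because $\pa p$ has degree less than $k-1$. The square bracket has degree $k+n$ and leading coefficient $2k+n+1\ne0$. Hence $\langle pw^{k+n}\rangle=0$, and (\ref{orth}) holds for all $n$.

The $w_i$ are distinct and $A_i\ne0$, so this forces $p(w_i)=0$ for every $i$. But $p$ has degree $k-1<N$. This contradiction proves (a).

For (c), write $\prod_i(w-w_i)=\sum_bb_{(b)}w^b$, with $b_{(N)}=1$. The coefficients satisfy
\[
\sum_{b=0}^Nb_{(b)}\,s_{a+b}=0\qquad(0\le a<N),
\]
a linear system with determinant $\Delta_N$. So $s_0,\dots,s_{2N-1}$ determine the simple roots $w_i$. A Vandermonde system then gives the $A_i$. Applying $\bpa$ to the linear system determines $\bpa w_i$, using derivatives of $F$ of order at most $2N$. By (\ref{flow}),
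\begin{equation}
L_i=(\bpa w_i)^{-1/2},\qquad m_i=A_i(\bpa w_i)^{-3/2}.
\end{equation}
Finally $\pa L_i=w_iL_i$, and (\ref{Lid}) gives $\pa\bpa L_i$. We now know the products of $U_i$ with the basis $q,\pa q,\bpa q,\pa\bpa q$, and hence $U_i$.\epf

Equation (\ref{index}) is the Poincar\'e--Hopf formula for a field of spin weight $N(N-1)$. For a simple final state, Theorems~1 and 2 give the topology of the late horizon as
\begin{equation}
\chi(\Sigma)=2\max\{k:\Delta_k\not\equiv0\}.\label{chi}
\end{equation}

\subsection{Choice of Conformal Factor}

The shape of the upper end of $\scri$ depends on the freedom $\Omega\to\omega\Omega$ in the conformal factor. When the masses are positive, this freedom can be fixed. Starting from any Bondi frame, take $\omega=\M^{1/3}$. The sphere of generators then carries the metric
\begin{equation}
ds_+^2=\M^{2/3}\gamma_{AB}dx^Adx^B=4F^{2/3}dz\,d\bar z .\label{metric}
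\end{equation}
By (\ref{cov}) with $k=1$, it is independent of the frame we started from.

This metric is round if and only if $N=1$. To see this, put $Y=F^{-1/3}$. The Gauss curvature is $K_+=Y\pa\bpa Y-|\pa Y|^2$, and differentiation gives
\begin{equation}
\pa K_+=Y^2\,\bpa\Bigl(\frac{\pa^2Y}{Y}\Bigr),\qquad\frac{\pa^2Y}{Y}=-\frac{4\Delta_2}{F^2}.
\end{equation}
By (\ref{cov}), $\Delta_2F^{-2}dz^2$ is a globally defined quadratic differential. The curvature is constant exactly when this differential is holomorphic. On a sphere this means that it vanishes, and Theorem~2(a) applies.

\subsection{Tail of the Radiation}

We turn to the radiation, and ask whether the pairs in (\ref{T}) can cancel one another.

\begin{theo}
Let all $m_i$ be positive. Then $T$ vanishes on a nonempty open set if and only if $N=1$. For $N\ge2$, the values of $T$ on any such set determine the convex hull of $\mathbf v_1,\dots,\mathbf v_N$. They also determine every $U_i$ for which
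\begin{equation}
X_i=\sum_{j\ne i}m_j\kappa_{ij}(U_j-\gamma_{ij}U_i)\label{X}
\end{equation}
is nonzero, together with the vector $m_iX_i$.
\end{theo}

\pf For $N=1$ the sum (\ref{T}) is empty. Let $N\ge2$. Writing $\gamma_{ij}=\cosh\beta$ with $\beta>0$, we find
\begin{equation}
\kappa_{ij}=\kappa(\beta)\equiv\frac{3e^{-\beta}-e^{-3\beta}}{4\sinh^3\beta}>0 .\label{kappa}
\end{equation}

Regard $z$ and $\bar z$ as independent complex variables. Then $T$ is a rational function, fixed by its values on any open set of the real sphere. Its poles are at most simple and lie on the curves $L_i=0$. These are distinct irreducible conics, and each determines its $U_i$. On $L_i=0$ we have $P_{ij}=L_j\pa L_i$, so
\begin{equation}
(L_iT)\big|_{L_i=0}=-m_i(\pa L_i)^2\,X_i\cdot q .\label{res}
\end{equation}

In the rest frame of $U_i$ the conic is $z=-1/\bar z$. On it $\pa L_i=\bar z$, and
\[
q=\bigl(0,\ \bar z-\bar z^{-1},\ i(\bar z+\bar z^{-1}),\ 2\bigr).
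\]
The three spatial components are linearly independent functions, and $X_i$ is purely spatial in this frame. Hence (\ref{res}) determines $m_iX_i$, and the pole is present exactly when $X_i\ne0$.

If $X_i=0$, then (\ref{X}) and (\ref{kappa}) express $U_i$ as a combination of the other $U_j$ with positive coefficients. Dividing the spatial part by the time component shows that $\mathbf v_i$ is a convex combination of the other velocities, as in the proof of the Gauss--Lucas theorem. Thus every vertex of the convex hull gives a pole. In particular $T\not\equiv0$, and the hull is that of the velocities which give poles.\epf

Suppose that the system is initially bound, that (\ref{soft}) holds, and that $N\ge2$. If $\Psi_4^0=o(u^{-3})$ along a generator, two integrations from $u=\infty$ give $T=0$ there. Therefore
\begin{equation}
\limsup_{u\to\infty}u^3|\Psi_4^0|>0
\end{equation}
on an open dense set of generators.

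We can now compare with \cite{TS}. There one sets $\omega\propto u'^{-\alpha}$, with $\alpha>0$ and $u\propto u'^{1+\alpha}$, and asks that the radiation field in the new gauge decay as $u'^{-\epsilon}$ with $\epsilon<2$. This field is $\omega^{-3}\Psi_4^0$. A tail $\Psi_4^0\sim u^{-p}$ therefore has $\epsilon=p+(p-3)\alpha$, and the condition can be met only if $p<3$. The condition $\epsilon<2-2\alpha$ of \cite{TS2} is stronger still. Neither detects the tail (\ref{soft}), which corresponds to $p=3$.

A body with $X_i=0$ leaves no pole in the tail. Likewise, the flux (\ref{balance}) does not reveal a final body with velocity $U_0$ unless $M$ is known. The two together leave no ambiguity.

\begin{theo}
Let an initially bound system disperse into bodies of positive mass, and let (\ref{balance}) and (\ref{soft}) hold. Then $\Psi_4^0$ on $\scri$ determines $N$, without knowledge of $M$ or $U_0$. If $N\ge2$, it also determines all $m_i$ and $U_i$, as well as $M$ and $U_0$.
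\end{theo}

\pf The field $\Psi_4^0$ determines the news, and so it determines $T$ and $\M-\M_-$. Let $m_0$ be the mass of the final body with four-velocity $U_0$, and put $m_0=0$ if there is none. By Theorem~1,
\begin{equation}
\frac{\M-\M_-}{(1+z\bar z)^3}=\frac{m_0-M}{L_0^3}+\sum_{U_i\ne U_0}\frac{m_i}{L_i^3}.
\end{equation}
Theorem~2 recovers every nonzero coefficient on the right, with its velocity. If none is positive, every final body has four-velocity $U_0$, and $N=1$.

Otherwise, average (\ref{balance}) over the sphere in the rest frame of $U_0$. The mean of $(-U\cdot l)^{-3}$ is $U^0$, so
\[
m_0-M+\sum_{U_i\ne U_0}m_i\gamma_{i0}\le0 .
\]
Hence $m_0-M<0$. The unique negative term thus gives $U_0$ and $m_0-M$, and the positive terms give all the bodies with $U_i\ne U_0$.

Choose one of these bodies, and read off $X_i$ from (\ref{res}). The only unknown left in (\ref{X}) is $m_0$. It multiplies the nonzero vector $\kappa_{i0}(U_0-\gamma_{i0}U_i)$, so it is determined. This fixes $M$ and $N$.\epf

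We collect the results which concern coalescence.

\begin{con}
Let a spacetime disperse into $N$ bodies which are black holes, and let $O$ be any nonempty open set of generators of $\scri$. The following are equivalent:

(1) $N\ge2$.

(2) $3F\pa^2F\ne4(\pa F)^2$ somewhere in $O$.

(3) The metric (\ref{metric}) of the upper end is not round.

\noindent If the system is initially bound and (\ref{soft}) holds, they are also equivalent to:

(4) The shear has a nonzero $1/u$ tail somewhere in $O$.

\noindent Each of these implies that the horizon sections are disconnected at all late times. For a simple final state each is also necessary for this, and the topology of the sections is given by (\ref{chi}).
\end{con}

\section{\label{sec:app}Application to receding and static black holes}

First take two black holes moving along the third axis with rapidities $\pm\beta$, $\beta>0$. Equations (\ref{axis}), (\ref{T}) and (\ref{DN}) give
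\begin{align}
\Delta_2&=\frac{4m_1m_2\sinh^2(2\beta)\,\bar z^2}{(L_1L_2)^5},\\
T&=\kappa(2\beta)\,(L_1L_2)^4\Delta_2 .
\end{align}
Both vanish only on the two generators along the axis of separation, each zero having index $2$. With $z=e^{\xi+i\varphi}$, the metric (\ref{metric}) becomes
\begin{equation}
\Bigl[\frac{m_1}{\cosh^3(\xi+\beta)}+\frac{m_2}{\cosh^3(\xi-\beta)}\Bigr]^{2/3}(d\xi^2+d\varphi^2).
\end{equation}
For large $\beta$ this surface consists of two nearly round spheres of radii $m_1^{1/3}$ and $m_2^{1/3}$. They are joined by a neck whose radius at $\xi=0$ is $(m_1+m_2)^{1/3}/\cosh\beta$. This gives an invariant meaning to the pinching pictured in \cite{TS}. The neck closes only in the limit $\beta\to\infty$.

Next set $m_1=m_2=m$, and add a third black hole of mass $m_0$ at rest. Since $L_1+L_2=2L_0\cosh\beta$, we obtain
\begin{align}
T=\frac{4\bar z^2}{L_1L_2}\bigl[&m^2\kappa(2\beta)\sinh^2(2\beta)\nonumber\\
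&+2mm_0\,\kappa(\beta)\sinh^2\!\beta\cosh\beta\bigr].
\end{align}
This equals the tail of two heavier black holes. So the leading tail decides coalescence but cannot always count. The determinants do distinguish the two cases, because $\Delta_3\not\equiv0$ here.

Finally consider the Majumdar--Papapetrou solutions \cite{HH} of the Einstein--Maxwell equations,
\begin{equation}
ds^2=-\frac{dt^2}{V^2}+V^2d\mathbf x^2,\quad V=1+\sum_j\frac{m_j}{|\mathbf x-\mathbf x_j|}.
\end{equation}
All the black holes have the same velocity, so they form a single body in our sense. It was suggested in \cite{TS} that they might be detected at a higher order in $\Omega$. We show that no fixed order suffices.

Given $\ell\ge1$, choose a finite quadrature rule on the unit sphere which has positive weights and is exact for polynomials of degree at most $\ell$. Gauss--Legendre nodes in $\cos\theta$ and equally spaced azimuths provide one. Place the black holes at the nodes, with masses proportional to the weights and total mass $M$. The multipole moments of orders $1,\dots,\ell$ then vanish, so
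\[
V=V_0+O(r^{-\ell-2}),\qquad V_0=1+M/r .
\]
With $du=dt-V_0^2dr$ and $\Omega=1/r$,
\begin{align}
\Omega^2ds^2={}&-\frac{\Omega^2}{V^2}du^2+\frac{2V_0^2}{V^2}du\,d\Omega\nonumber\\
&+\frac{V^4-V_0^4}{\Omega^2V^2}d\Omega^2+V^2\gamma_{AB}dx^Adx^B .
\end{align}
This metric is analytic at $\Omega=0$. Along all of $\scri$ it differs by $O(\Omega^\ell)$ from that of one extreme Reissner--Nordstr\"om black hole, and so does the Maxwell potential $dt/V$. Hence no criterion which uses a fixed finite number of derivatives at $\scri$ can decide whether a body is one black hole or several.

The full expansion does give the number, by the same determinants. For a complex vector $\mathbf e$ with $\mathbf e\cdot\mathbf e=0$, the sum $\sum_jm_j(\mathbf e\cdot\mathbf x_j)^n$ is a component of the $n$th multipole moment of $V$. Use it in place of $s_n$. For generic $\mathbf e$ the numbers $\mathbf e\cdot\mathbf x_j$ are distinct, and (\ref{CB}) shows that the largest $k$ with $\Delta_k\ne0$ is the number of black holes.

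\section{Summary and Discussion}

For a spacetime which disperses into black holes, the number of final velocities is the order of the last nonvanishing determinant built from the final mass aspect. The same data give the masses and velocities. When the final state is simple, this fixes the topology of the event horizon at late times. For an initially bound system, the soft theorem turns the criterion into a statement about radiation: the $1/u$ tail decides coalescence, and the whole waveform gives the count.

Definitions~1 and 2 are hypotheses. Deriving them from initial data is part of the final state conjecture, and we know of no rigorous construction of a vacuum spacetime with $N\ge2$ (see \cite{AK}). The C-metric studied in \cite{TS} is not covered, since its black holes approach the speed of light. Also, $\Delta_k\ne0$ is stable under small errors in $F$ and its derivatives, whereas $\Delta_k\equiv0$ is not. Data of finite accuracy therefore give lower bounds on $N$.

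Black holes which share a final velocity are counted as one. In Einstein--Maxwell theory we have seen that this is unavoidable at any fixed order. In vacuum the natural remaining case is marginal escape, where the separation grows as $t^{2/3}$. The quadrupole formula suggests $\Psi_4^0\sim u^{-8/3}$ for such a pair, which would lie in the range $p<3$ singled out by the condition of \cite{TS}. We have not proved this. A proof would extend the tail criterion for two black holes to the threshold between escape and merger.

\end{document}
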